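\documentclass[aps,pre,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Thermal Casimir force in Kerr spacetime with quintessence and massive gravitons beyond the constant-metric approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the thermal Casimir pressure of a massless scalar field on ideal parallel plates without assuming that the metric is constant between them. The result holds in an arbitrary stationary spacetime, for any orientation of the plates, through second order in their separation, and its remainder is bounded uniformly in the temperature. At leading order one finds the flat-space pressure at the Tolman temperature. The corrections are explicit functions of the temperature multiplying the acceleration, vorticity and curvature of the cavity, and the contribution of the Weyl tensor turns out to be purely thermal. We evaluate them for circular orbits in the Kerr spacetime with quintessence and massive gravitons. We also obtain the high temperature behaviour for any separation. The force is attractive and linear in the temperature, up to an exponentially small term whose exact rate is fixed by the shortest round-trip time of light between the plates.
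\end{abstract}

\maketitle

\section{Introduction}

Two neutral mirrors facing each other in empty space attract, because they restrict the fluctuations of the quantum field around them \cite{Casimir}. The same happens for scalar and other fields, and at finite temperature thermal fluctuations add to those of the vacuum and eventually dominate. A broad account is given in \cite{Bordag}.

Thermal Casimir effects have been studied in cosmological models \cite{Einstein} and around compact objects. In the latter setting one would like to know whether a cavity is sensitive to dark energy or to a modification of gravity. Black holes surrounded by quintessence were described by Kiselev \cite{Kiselev} and set in rotation by Ghosh \cite{Ghosh}. The massive gravity of de Rham, Gabadadze and Tolley \cite{dRGT} adds terms of the same form to the metric \cite{Ghosh1}.

The vacuum energy of a cavity orbiting a Kerr black hole was calculated by Sorge \cite{Sorge}, and its thermal part by Zhang \cite{Zhang1}, who then considered more general stationary metrics \cite{Zhang2}. Bezerra, Christiansen, Cunha, Muniz and Tahim \cite{BCCMT} included quintessence and massive gravitons. They concluded that at high temperature the plates repel, with a force proportional to $T^4$ that is enhanced by both ingredients. A change of sign for certain orientations was reported in \cite{Coronell}. All these calculations treat the metric as constant inside the cavity. A constant metric is flat, so they cannot describe the response of the field to curvature.

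The variation of the metric has been retained in more special situations. These include uniformly accelerated plates \cite{Avagyan,Bimonte} and weak static fields \cite{Esposito,Nazari,Lima}, while a tidal correction to the force was found in $1+1$ dimensions by Wilson, Sorge and Fulling \cite{Wilson}. We are not aware of a calculation which includes curvature, rotation and temperature together in four dimensions.

Here we carry out that calculation for a scalar field with Dirichlet conditions. The main result is the pressure (\ref{main}), valid in any stationary spacetime and at all temperatures, with a controlled error. It is complemented by the high temperature law (\ref{exactHT}), which needs no assumption on the size of the cavity and excludes the repulsion found in \cite{BCCMT}. In Section II we describe the background and define the pressure. Section III contains the expansion in the separation, its limits, the orbiting cavity and the high temperature law. Section IV collects our conclusions.

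\section{Casimir pressure near a Kerr black hole with quintessence and massive gravitons}

In units $c=\hbar=G=k_B=1$, the metric considered in \cite{BCCMT} can be written as
\begin{equation}\label{kerr}
ds^2=\frac{\widetilde\Delta}{\Sigma}(dt-a\sin^2\!\theta\,d\phi)^2-\frac{\sin^2\!\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2-\frac{\Sigma}{\widetilde\Delta}dr^2-\Sigma\,d\theta^2 ,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and
\begin{equation}
\widetilde\Delta=r^2+a^2-2Mr-\sum_i\overline\alpha_i\,\Sigma^{(1-3\varpi_i)/2}.
\end{equation}
(The mass term is misprinted as $2Mar$ in \cite{BCCMT}.) The pair $(\overline\alpha_o,\varpi_o)$ describes quintessence. The graviton mass $m_g$ contributes terms with $\varpi_{1,2,3}=-1/3,-2/3,-1$ and $\overline\alpha_i\propto m_g^2$, in particular $\overline\alpha_2=\gamma m_g^2$.

For a cavity orbiting with angular velocity $\Omega$ we put $\phi'=\phi-\Omega t$. The metric then takes the general stationary form
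\begin{equation}\label{stat}
ds^2=N^2(dt-A_i\,dw^i)^2-h_{ij}\,dw^idw^j ,
\end{equation}
where $w^i$ are spatial coordinates, $N^2=g_{tt}+2\Omega g_{t\phi}+\Omega^2g_{\phi\phi}$ and $A=-N^{-2}(g_{t\phi}+\Omega g_{\phi\phi})\,d\phi'$. The metric $h$ measures proper distances in the apparatus. Norms, covariant derivatives and spatial integrals will refer to it.

From now on $N$, $A$ and $h$ are arbitrary, smooth and independent of $t$. The plates $S_1$ and $S_2$ are disjoint compact bodies with smooth boundaries, at rest in a bounded smooth container. The region outside them is connected. On the container, including its walls, we require
\begin{equation}\label{causal}
N>0,\qquad N|A|<1 ,
\end{equation}
so that the apparatus moves slower than light and the slices of constant $t$ are spacelike. The massless field $\Phi$ has curvature coupling $\xi$ and vanishes on the plates and on the container.

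With $\Phi=e^{\nu t}N^{-1/2}\psi(w)$ the Klein--Gordon equation becomes $D_\nu\psi=0$, where
\begin{equation}\label{D}
D_\nu=-(\nabla+\nu A)^2+\nu^2Q+W,\qquad Q=N^{-2},\qquad W=\frac{\nabla^2N^{1/2}}{N^{1/2}}+\xi R .
\end{equation}
The scalar curvature $R$ is taken positive in de Sitter space. We assume that $D_0$ is positive definite in the container. This always holds for $\xi=0$, and it holds for any $\xi$ in a small enough container.

For real $\nu$ the operator $D_\nu$ has real coefficients. If $\psi$ is real and vanishes on the boundary, $\chi$ is Lipschitz and $\tilde\psi=e^{\nu\chi}\psi$, an integration by parts gives the Agmon identity \cite{Agmon}
\begin{equation}\label{agmon}
\int e^{2\nu\chi}\psi\,D_\nu\psi=\int\left[|\nabla\tilde\psi|^2+W\tilde\psi^2+\nu^2\left(N^{-2}-|A-d\chi|^2\right)\tilde\psi^2\right].
\end{equation}
Taking $\chi=0$ and using (\ref{causal}), we see that $D_\nu$ is coercive. Hence it has a positive Green function $G(\nu;w,w')$ and obeys the maximum principle \cite{GT}.

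The field is in equilibrium with the apparatus at temperature $T$, defined with respect to $t$ (see \cite{Fursaev,Sanders} for such states). In terms of the normalized modes $N^{-1/2}\psi_je^{-i\varepsilon_jt}$, with $\varepsilon_j>0$, one has $G=2\,{\rm Re}\sum_j\psi_j(w)\bar\psi_j(w')/(\varepsilon_j-i\nu)$. Summing over $\nu_l=2\pi lT$, $l\in\mathbb Z$, we get
\begin{equation}
T\sum_lG(\nu_l;w,w')=\sum_j{\rm Re}\left[\psi_j(w)\bar\psi_j(w')\right]\coth\frac{\varepsilon_j}{2T},
\end{equation}
which is the equal-time thermal correlation function of $N^{1/2}\Phi$.

Let $o$ be a point on the surface of $S_1$ and $n$ the unit normal pointing into the field region. We rescale $t$ so that $N(o)=1$. The temperature then becomes the proper, or Tolman, temperature $T_p$, equal to $T/N(o)$ in the original normalization. On a Dirichlet wall the normal stress is $\frac12(\partial_n\Phi)^2$ for every $\xi$. As in \cite{Avagyan}, the Casimir pressure is the change in this stress caused by the second plate:
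\begin{equation}\label{P}
P=-\frac{T_p}{2}\sum_{l=-\infty}^{\infty}p(2\pi lT_p),\qquad
p(\nu)=\partial_n\partial_{n'}\left(G_1-G_{12}\right)\big|_{w=w'=o}.
\end{equation}
Here $G_1$ is the Green function with only $S_1$ present and $G_{12}$ is that with both plates. Their difference is smooth near $o$. The black-body pressure and all the local divergences cancel in it, so no further subtraction is needed. Since the transpose of $D_\nu$ is $D_{-\nu}$, the function $p$ is even.

It is convenient to introduce
\begin{equation}
u(w)=\partial_{n'}G_1(w,o),\qquad v(w)=\partial_{n'}(G_1-G_{12})(w,o).
\end{equation}
The first solves $D_\nu u=0$ with a delta function at $o$ as boundary value. The second solves $D_\nu v=0$, equals $u$ on the surface of $S_2$ and vanishes on the rest of the boundary. The maximum principle and Hopf's lemma give
\begin{equation}\label{sign}
0\le v\le u,\qquad p(\nu)=\partial_nv(o)>0 .
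\end{equation}
The pressure is therefore negative, that is, attractive, as is familiar for Dirichlet bodies in flat space \cite{Gies,Schaden}.

\section{Curvature and rotation corrections to the thermal Casimir pressure}

We now keep $S_1$ and the container fixed and denote by $z$ the proper distance to $S_1$. In a fixed neighbourhood of $o$ the faces of the plates are $z=0$ and $z=L$. Elsewhere the shape of $S_2$ is arbitrary. The first face is flat at $o$, meaning that its extrinsic curvature vanishes there.

\subsection{Expansion in the separation}

We first show that $p$ has a local expansion in $L$ with an error uniform in $\nu$. The positive constants $C$ and $c$ are independent of $L$ and $\nu$ and may change from line to line. Polynomial factors multiplying a decaying exponential are absorbed by lowering $c$.

Let $y^a$, $a=1,2$, be normal coordinates on the first face centred at $o$, and put $w=(y,z)$ and $\varrho=|w|$. The change $t\to t+\chi(w)$ replaces $A$ by $A+d\chi$ and leaves $p$ unchanged. We set $A(o)=0$ by choosing $\chi=-\eta(\varrho)A_i(o)w^i$, where the cutoff $0\le\eta\le1$ equals one near $o$, has small support and has small $\varrho\eta'$. This preserves (\ref{causal}). A further change with $\chi=O(\varrho^2)$ gives $A_z=0$ and $y^aA_a|_{z=0}=0$ near $o$. The Taylor coefficients of $A$ are then determined by $F=dA$.

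Assign degree $1$ to $\partial_w$ and $\nu$, and degree $-1$ to $w$. Taylor's formula gives $D_\nu=D^{(0)}+D^{(1)}+D^{(2)}+\dots$, with $D^{(0)}=-\partial_y^2-\partial_z^2+\nu^2$ and $D^{(j)}$ of degree $2-j$. For $j=0,1,2$ we solve
\begin{align}
D^{(0)}u_j&=-\sum_{i<j}D^{(j-i)}u_i\quad(z>0),& u_j|_{z=0}&=\delta_{j0}\,\delta(y),\label{uj}\\
D^{(0)}v_j&=-\sum_{i<j}D^{(j-i)}v_i\quad(0<z<L),& v_j|_{z=0}&=0,\quad v_j|_{z=L}=u_j .\label{vj}
\end{align}

Consider the single plate first. The Fourier transform of $u_0$ in $y$ is $e^{-\kappa z}$, with $\kappa=\sqrt{k^2+\nu^2}$. For $j=1,2$ we take the solution of (\ref{uj}) whose transform is a finite sum of terms $z^m\sigma(k,\nu)e^{-\kappa z}$. Here $m\geq1$, and $\sigma$ is a polynomial in $k$, $\nu$ and $1/\kappa$, homogeneous of degree $m-j\ge-1$. Such a symbol is integrable at $k=0$ even when $\nu=0$. Shifting $k$ by $i|\nu|y/(2|y|)$ and integrating by parts in the region $\kappa>1/\varrho$, we obtain
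\begin{equation}\label{ubound}
|\partial^m_wu_j|\le C\varrho^{\,j-2-m}e^{-c|\nu|\varrho}.
\end{equation}

Let $\mathcal E=u-\eta\,(u_0+u_1+u_2)$, with $\eta$ a fixed cutoff at $o$. This function has zero boundary values, and (\ref{ubound}) gives
\begin{equation}\label{res}
|D_\nu\mathcal E|\le C\varrho^{-1}e^{-c|\nu|\varrho}.
\end{equation}
The right side is square integrable. Fix a small $\varrho_0$ and use (\ref{agmon}) with $\nu\chi=c|\nu|\min(\varrho,\varrho_0)$. Together with local elliptic estimates, this gives $|\mathcal E|\le Cz\,e^{-c|\nu|}$ on the hemisphere $\varrho=\varrho_0$.

Inside the hemisphere we compare $\mathcal E$ with
\begin{equation}
\mathcal B=z^{1-\delta}\exp\left(-c'\sqrt{1+\nu^2\varrho^2}\right),\qquad 0<\delta<\tfrac12 .
\end{equation}
The ratio $D_\nu\mathcal B/\mathcal B$ equals $\delta(1-\delta)z^{-2}+\nu^2$ plus terms bounded by $C(c'+\varrho_0)(z^{-2}+\nu^2)$. For small $\varrho_0$ and $c'$, a constant multiple of $D_\nu\mathcal B$ therefore exceeds (\ref{res}). The maximum principle yields
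\begin{equation}\label{Ebound}
|\mathcal E|\le Cz^{1-\delta}e^{-c|\nu|\varrho},\qquad \varrho\le\varrho_0 .
\end{equation}

We turn to the gap. The Green function of the flat slab decays exponentially in $|y|/L$, so (\ref{vj}) has unique polynomially bounded solutions. By scaling, $v_j$ is $L^{j-2}$ times a function of $w/L$ and $\nu L$. By (\ref{ubound}), this function and its derivatives are bounded by $e^{-c|\nu|L}$ times a polynomial in $|y|/L$.

In the cylinder $|y|<\varrho_0/2$, $0<z<L$, consider $\mathcal E'=v-v_0-v_1-v_2$. Apart from a common factor $Ce^{-c|\nu|L}$, it satisfies the following bounds. The source $D_\nu\mathcal E'$ is at most $L^{-1}$ times a polynomial in $|y|/L$. The boundary value is zero at $z=0$ and, by (\ref{Ebound}), at most $L^{1-\delta}$ at $z=L$. On the lateral wall it is at most a power of $1/L$, because $0\le v\le u$. Now the function
\begin{equation}
\mathcal B'=\cos\left(\frac zL-\frac12\right)\cosh\frac{y^1}{4L}\,\cosh\frac{y^2}{4L}
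\end{equation}
obeys $D_\nu\mathcal B'\ge\mathcal B'/(2L^2)$ for small $\varrho_0$ and $L$, and it grows exponentially in $|y|/L$. Hence $|\mathcal E'|\le CL^{1-\delta}e^{-c|\nu|L}\mathcal B'$. The boundary gradient estimate on a half-ball of radius $L/2$ then gives
\begin{equation}\label{pexp}
p(\nu)=\sum_{j=0}^2L^{j-3}p_j(\nu L)+O\!\left(L^{-\delta}e^{-c|\nu|L}\right),\qquad L^{j-3}p_j=\partial_zv_j(o),
\end{equation}
for all real $\nu$. The container and the edges of the plates enter only the remainder.

\subsection{Thermal Casimir pressure}

By construction, $p_j$ is a polynomial in the Taylor coefficients of $h$, $A$, $Q$ and $W$ at $o$. Each term contains $j$ derivatives, with $W$ counting as two, and its coefficient is a universal function of $\nu L$. Such functions can be found from special cases, as is done for heat kernel coefficients \cite{Vassilevich} and in the derivative expansion for curved mirrors \cite{Fosco}.

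The polynomial is invariant under rotations and reflections of $y$. Terms linear in $F$ are odd in $\nu$ and must be absent. Thus $p_1$ is proportional to $Q_z=\partial_zQ$, and $p_2$ is a linear combination of
\begin{equation}\label{list}
W,\quad R_S,\quad F_{12}^2,\quad \nabla_\parallel^2Q,\quad|\nabla_\parallel Q|^2;\qquad
\hat R_{nn},\quad Q_{zz},\quad Q_z^2,\quad F_{za}F_{za}.
\end{equation}
Here $R_S$ is the scalar curvature of the face and $\hat R_{ij}$ is the Ricci tensor of $h$. Backgrounds independent of $z$ fix the coefficients of the first group, and backgrounds independent of $y$ fix the rest. For the moment we use units $2L=1$, and we define
\begin{equation}
x=2|\nu|L,\qquad b(s)=\frac1{e^s-1},\qquad B(s)=s\,b(s),\qquad I_m(x)=\int_x^\infty s^m\,b(s)\,ds .
\end{equation}
In these units $\kappa=s$, and the integral over $d^2k/(2\pi)^2$ is $(2\pi)^{-1}\int_x^\infty s\,ds$ times an angular average.

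If the background does not depend on $z$, then $D_\nu=-\partial_z^2+H$, with $H$ an operator on the face. The solution of the boundary problem shows that $p$ is the diagonal of the kernel of $q(H)$, where $q(\kappa^2)=\kappa(\coth\kappa L-1)=2B(s)$. To second order, the heat kernel of $H$ is \cite{Vassilevich}
\begin{equation}
e^{-\lambda H}(o,o)=\frac{e^{-\lambda\nu^2}}{4\pi\lambda}\left[1-\lambda\Big(W-\frac{R_S}6\Big)+\frac{\lambda^2\nu^2}6\left(F_{12}^2-\nabla_\parallel^2Q\right)+\frac{\lambda^3\nu^4}{12}|\nabla_\parallel Q|^2\right].
\end{equation}
The sign of $F_{12}^2$ corresponds to the imaginary magnetic field $i\nu F_{12}$. The expansion of $q(H)$ follows on replacing $\lambda^me^{-\lambda\kappa^2}$ by $(-1)^mq^{(m)}(\kappa^2)$ under the integral over $k$. Since $\int d^2k\,q^{(m)}=-\pi q^{(m-1)}(\nu^2)$ for $m\geq 1$, we find
\begin{equation}\label{tang}
2\pi p=2I_2-\Big(W-\frac{R_S}6\Big)B-\frac{xB'}{12}\left(F_{12}^2-\nabla_\parallel^2Q\right)+\frac{x^2B''-xB'}{48}|\nabla_\parallel Q|^2 ,
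\end{equation}
with all functions evaluated at $x$.

If the background does not depend on $y$, we put $\psi=e^{iky}(\det h)^{-1/4}f(z)$. Then $f''=Vf$, where to the required order
\begin{align}
V&=\kappa^2+V_1z+V_2z^2+W-\tfrac12\hat R_{nn},\\
V_1&=\nu^2Q_z-2i\nu k_aF_{za},\qquad
\overline{V_2}=\tfrac12k^2\hat R_{nn}+\tfrac12\nu^2Q_{zz}-\nu^2F_{za}F_{za}.
\end{align}
The bar denotes the angular average. Likewise $\overline{V_1}=\nu^2Q_z$ and $\overline{V_1^2}=\nu^4Q_z^2-2\nu^2k^2F_{za}F_{za}$.

The perturbative solution of (\ref{uj}) is the expansion of $f=[\mu(0)/\mu(z)]^{1/2}\exp(-\int_0^z\mu)$, with
\begin{equation}
\mu^2=V-\mu^{1/2}(\mu^{-1/2})''=V+\frac{V_2}{2\kappa^2}-\frac{5V_1^2}{16\kappa^4}+\dots
\end{equation}
The solution which vanishes at $z=0$ and agrees with $f$ at $z=L$ is $f\int_0^zf^{-2}\big/\int_0^Lf^{-2}$. Its derivative at the origin is
\begin{align}
\frac{2\mu(0)}{\exp(2\int_0^L\mu)-1}={}&2B+\frac{b'}4V_1+\frac{B'}s\Big(W-\frac{\hat R_{nn}}2\Big)+\Big(\frac{B'}{2s^3}+\frac{b'}{12}\Big)V_2\nonumber\\
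&-\Big(\frac{5B'}{16s^5}+\frac{b'}{48s^2}-\frac{b''}{64s}\Big)V_1^2+\dots ,
\end{align}
with all functions evaluated at $s$. We insert the averages, set $k^2=s^2-x^2$ and integrate by parts, using $\int_x^\infty s^mb'\,ds=-x^mb-mI_{m-1}$. This reproduces the terms $2I_2-WB$ of (\ref{tang}) and adds to $2\pi p$ the quantity
\begin{equation}\label{norm}
-\frac{x^2}4(B+I_0)\,Q_z+U\hat R_{nn}+\frac X2\,Q_{zz}+Y\,Q_z^2+Z\,F_{za}F_{za},
\end{equation}
where
\begin{align}
U&=\frac B2-\frac{I_2}8-\frac{x^2I_{-2}}2+\frac{x^2I_0}{24},\nonumber\\
X&=x^2I_{-2}-\frac B2-\frac{x^2(B+I_0)}{12},\nonumber\\
Y&=\frac{5B}{16}+\frac{7x^2B}{192}-\frac{x^3B'}{64}-\frac{5x^4I_{-4}}4-\frac{x^4I_{-2}}{48},\nonumber\\
Z&=\frac B2+\frac{x^2(B-I_0)}{48}+\frac{x^2I_{-2}}4-\frac{5x^4I_{-4}}2-\frac{x^4I_{-2}}{24}.\label{UXYZ}
\end{align}
In a general background, $2\pi p$ is the sum of (\ref{tang}) and (\ref{norm}).

It remains to express (\ref{list}) through quantities measured in the cavity. These are the acceleration $g_i=\nabla_i\ln N$, the vorticity $\omega^i=\frac N4\epsilon^{ijk}F_{jk}$, the tidal tensor $E_{ij}$ and the Ricci tensor. In the Newtonian limit $E_{ij}$ is the Hessian of the potential. Denoting the component along the four-velocity by $u$, we have $R_{uu}=\sum_iE_{ii}$ and $R=\sum_iR_{ii}-R_{uu}$.

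For a stationary metric \cite{Geroch},
\begin{equation}\label{tidal}
E_{ij}=\nabla_ig_j+g_ig_j+\omega^2\delta_{ij}-\omega_i\omega_j ,
\end{equation}
and the sectional curvature of $h$ in the plane normal to a direction $k$ is that of spacetime minus $3\omega_k^2$. Write $E=E_{nn}$, and let $\parallel$ label the projection on the plate. These relations give $Q_z=-2g_n$, $|\nabla_\parallel Q|^2=4g_\parallel^2$, $F_{za}F_{za}=4\omega_\parallel^2$ and
\begin{align}
Q_{zz}&=-2E+6g_n^2+2\omega_\parallel^2,\qquad \hat R_{nn}=R_{nn}+E-3\omega_\parallel^2,\nonumber\\
F_{12}^2-\nabla_\parallel^2Q&=2R_{uu}-2E-6g_\parallel^2-2\omega_\parallel^2,\nonumber\\
W-\frac{R_S}6&=\Big(\xi-\frac16\Big)R+\frac{R_{uu}}6+\frac{R_{nn}+E}3-\omega_\parallel^2-\frac{g_n^2+g_\parallel^2}4 .
\end{align}

We now restore $L$ and sum over frequencies. The error in (\ref{pexp}) is summed with $T_p\sum_le^{-c|l|T_pL}\le C(T_p+L^{-1})$. The thermal Casimir pressure is therefore
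\begin{equation}\label{main}
\boxed{\;P=-\frac{T_p}{32\pi L^3}\sum_{l=-\infty}^{\infty}\Big[2I_2+g_nL\,x^2(B+I_0)+4L^2\,\mathcal C\Big]_{x=4\pi|l|T_pL}+\mathcal R\;}
\end{equation}
where
\begin{equation}\label{C}
\mathcal C=c_EE+c_\omega\omega_\parallel^2+c_\perp g_n^2+c_\parallel g_\parallel^2+c_{uu}R_{uu}+c_{nn}R_{nn}-\Big(\xi-\frac16\Big)BR
\end{equation}
and
\begin{align}
c_E&=U-X-\frac B3+\frac{xB'}6, & c_\omega&=B+\frac{xB'}6-3U+X+4Z,\nonumber\\
c_\perp&=\frac B4+3X+4Y, & c_\parallel&=\frac B4+\frac{5xB'}{12}+\frac{x^2B''}{12},\nonumber\\
c_{uu}&=-\frac{B+xB'}6, & c_{nn}&=U-\frac B3 .\label{coef}
\end{align}
The term $l=0$ is understood as the limit $x\to0$. For every $\delta>0$ and all small $L$,
\begin{equation}\label{rem}
|\mathcal R|\le C_\delta\,L^{-\delta}\left(T_p+L^{-1}\right),
\end{equation}
with $C_\delta$ independent of the temperature. The leading term is of order $L^{-3}(T_p+L^{-1})$, so the relative error is $O(L^{3-\delta})$ at every temperature.

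The first term of (\ref{main}) is the flat-space pressure at temperature $T_p$. At this order the mass, the spin, the quintessence and the graviton mass enter only through the proper values of $L$ and $T_p$. No factor depending on the dragging of frames, like those in the energies of \cite{Sorge,Zhang2,BCCMT}, appears in the pressure.

Two properties test the coefficients at arbitrary temperature. First, $\omega_n$ has cancelled. This is required, since on the axis of plates spinning about their normal in flat space only modes of zero angular momentum contribute. Second, the Minkowski metric multiplied by $(1+\epsilon z^2/2)^2$ has $E=R_{uu}=\epsilon$, $R_{nn}=-3\epsilon$ and proper gap $L+\epsilon L^3/6$, to first order in $\epsilon$. For $\xi=1/6$ the pressure cannot depend on $\epsilon$. This demands $c_{uu}-3c_{nn}+c_E=I_2/4+x^2B/12$, an identity which (\ref{coef}) satisfies.

The plates of \cite{Sorge,BCCMT} lie at constant $\phi'$ and form a thin wedge. They are covered as well. Multiplying the metric by $h_{\phi'\phi'}(o)/h_{\phi'\phi'}$ makes them flat and equidistant. By conformal covariance, (\ref{main}) then holds with $g_i$, $\omega_i$, $E$, $R_{uu}$ and $R_{nn}$ taken from the rescaled metric and $R$ from the original one.

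\subsection{Low and high temperatures}

Since (\ref{rem}) is uniform, we can let $T_p\to0$, which turns $T_p\sum_l$ into $(2\pi L)^{-1}\int_0^\infty dx$. We use $\int_0^\infty B\,dx=\pi^2/6$, $\int_0^\infty x^2B\,dx=\pi^4/15$ and $\int_0^\infty x^jI_m\,dx=I_{m+j+1}(0)/(j+1)$. The integrals of $U$, $X$, $Y$ and $Z$ are, respectively,
\begin{equation}
\frac{\pi^2}{18}-\frac{\pi^4}{135},\qquad-\frac{\pi^2}{36}-\frac{\pi^4}{135},\qquad\frac{\pi^2}{96}+\frac{19\pi^4}{3600},\qquad\frac{\pi^2}{72}+\frac{\pi^4}{2700}.
\end{equation}
Those of $c_E$, $c_\parallel$ and $c_{uu}$ then vanish, and at zero temperature
\begin{align}
P=-\frac{\pi^2}{480L^4}\bigg\{1+\frac23g_nL+L^2\bigg[&\frac{22}{45}\omega_\parallel^2-\frac{g_n^2}{30}-\frac29R_{nn}\nonumber\\
&-\frac5{\pi^2}\Big(\xi-\frac16\Big)R\bigg]+O(L^{3-\delta})\bigg\}.\label{T0}
\end{align}
The term $\frac23g_nL$ agrees with Eq.~(5.7) of \cite{Esposito}. The absence of $E$ is explained by boost invariance along the plates, which leaves no scalar linear in the Weyl tensor.

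For $T_pL\gg1$ the terms with $l\neq0$ are exponentially small. At $x=0$ we have $B=1$, $I_2=2\zeta(3)$, $x^2I_{-2}=1/2$ and $x^4I_{-4}=1/4$. Thus $U=[1-\zeta(3)]/4$ and $X=Y=Z=0$, and
\begin{align}
P=-\frac{T_p}{8\pi L^3}\bigg\{\zeta(3)-L^2\bigg[&\frac{1+3\zeta(3)}{12}\left(E+R_{nn}-3\omega_\parallel^2\right)+\frac{R_{uu}}6-\frac{g_n^2+g_\parallel^2}4\nonumber\\
&+\Big(\xi-\frac16\Big)R\bigg]+O\!\left(L^{3-\delta}+e^{-cT_pL}\right)\bigg\}.\label{HT}
\end{align}
The thermal bath selects a rest frame, and the tidal field now contributes even in a vacuum spacetime. Stretching along the normal, $E<0$, increases the attraction.

\subsection{The orbiting cavity}

Let $o$ follow a circular equatorial geodesic of (\ref{kerr}), with $n$ along the motion as in \cite{Sorge,BCCMT}. On the equator we write $\widetilde\Delta=r^2+a^2-2r\mathcal M(r)$ and define
\begin{equation}
s_i=\overline\alpha_i\,r^{-3(1+\varpi_i)} .
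\end{equation}
There $N^2=1-(r^2+a^2)\Omega^2-2\mathcal M(1-a\Omega)^2/r$. The geodesic condition $\partial_rN=0$ gives $\Omega=\omega/(1+a\omega)$, with
\begin{equation}\label{omega}
\omega^2=\frac{\mathcal M-r\mathcal M'}{r^3}=\frac M{r^3}+\frac12\sum_i(1+3\varpi_i)\,s_i .
\end{equation}

Let $e^0,e^\phi,e^r,e^\theta$ be the orthonormal frame displayed in (\ref{kerr}). Relative to it the cavity has velocity $\beta=(r^2\omega-a)/\widetilde\Delta^{1/2}$, and $N^2=(1-a\Omega)^2\widetilde\Delta(1-\beta^2)/r^2$. The exterior derivative of the one-form dual to $\partial_t+\Omega\partial_\phi$ is
\begin{equation}
2\omega(1-a\Omega)\,\frac{\widetilde\Delta^{1/2}}r\;e^r\wedge(\beta e^0-e^\phi),
\end{equation}
whose norm is $2N|\omega|$. Hence the vorticity has magnitude $|\omega|$ and is perpendicular to the orbital plane. Since $g_i$ vanishes along the whole orbit, (\ref{tidal}) gives $E=\omega_\parallel^2=\omega^2$.

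If $\widetilde\Delta$ depended on $r$ alone, (\ref{kerr}) would be a G\"urses--G\"ursey metric \cite{Gurses}. Its Ricci tensor is diagonal in the above frame, and on the equator $R_{00}=-R_{rr}=-\mathcal M''/r$ and $R_{\theta\theta}=R_{\phi\phi}=2\mathcal M'/r^2$. The dependence on $\theta$ adds to $ds^2$ the term $-\Gamma\ell^2[(e^0)^2+(e^r)^2]$, where $\ell$ is the distance to the equatorial plane and $\Gamma=(a^2/2\widetilde\Delta)\sum_i(1-3\varpi_i)s_i$. This term vanishes to second order on the plane, so its only effect on the Ricci tensor there is to add $-\Gamma$ to $R_{00}$ and $R_{rr}$. Boosting to the cavity, we obtain
\begin{equation}\label{ricci}
R_{nn}=-3\sum_i\varpi_is_i+\frac{\beta^2\,\Xi}{1-\beta^2},\quad
R_{uu}=3\sum_i\varpi_is_i+\frac{\Xi}{1-\beta^2},\quad
R=3\sum_i\varpi_i(3\varpi_i-1)s_i ,
\end{equation}
where $\Xi=-\frac92\sum_i\varpi_i(1+\varpi_i)s_i-\Gamma$. Equations (\ref{main}), (\ref{omega}) and (\ref{ricci}) give the pressure at all temperatures, with no assumption of weak field or slow rotation.

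In the pure Kerr spacetime the flat-space pressure is multiplied, at zero and at high temperature respectively, by
\begin{equation}
1+\frac{22}{45}\frac{ML^2}{r^3}\qquad\mbox{and}\qquad1+\frac{1+3\zeta(3)}{6\zeta(3)}\frac{ML^2}{r^3}.
\end{equation}
For this orientation the spin enters only through $T_p$.

To display the other ingredients, take $\xi=0$, $a=0$ and $\beta^2\ll1$. The braces in (\ref{HT}) then become
\begin{equation}
\zeta(3)+L^2\left\{\frac{1+3\zeta(3)}6\frac M{r^3}+\sum_is_i\left[\frac{1+3\zeta(3)}{12}(1+6\varpi_i)+\frac{\varpi_i(9\varpi_i-1)}4\right]\right\}.
\end{equation}
For $\overline\alpha_o>0$, quintessence weakens the attraction when $\varpi_o$ is near $-1/3$ and strengthens it when $\varpi_o$ is near $-1$. The graviton term $\overline\alpha_2=\gamma m_g^2$ contributes $[11-9\zeta(3)]\gamma m_g^2L^2/(12r)$.

\subsection{High temperatures at arbitrary separation}

Finally we drop the assumptions that the plates are close, flat or parallel. Light moving along a path takes the time $\int(|dw|/N+A)$. Let $d(w,w')$ be the infimum of this integral over paths from $w$ to $w'$ in the container and outside $S_1$. The shortest round trip from $o$ to the second plate lasts
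\begin{equation}
\tau=\min_{w\in S_2}\left[d(o,w)+d(w,o)\right].
\end{equation}
We shall show that
\begin{equation}\label{rate}
\lim_{\nu\to+\infty}\nu^{-1}\ln p(\nu)=-\tau .
\end{equation}
The estimates (\ref{ubound}) and (\ref{Ebound}) remain available, since they involve only $S_1$ and did not use its flatness.

For the upper bound, fix $\epsilon>0$ and take $\chi=(1-\epsilon)\,d(o,\cdot)$. The triangle inequality and (\ref{causal}) give $N|A-d\chi|\le1-c\epsilon$. We apply (\ref{agmon}) to $u$ multiplied by a cutoff which removes an $\epsilon$-neighbourhood of $o$. On the transition region $u$ is bounded, by (\ref{ubound}) and (\ref{Ebound}). With local elliptic estimates we obtain $u(w)\le C_\epsilon e^{-\nu[d(o,w)-C\epsilon]}$ away from $o$.

Next we subtract from $v$ the product of $u$ and a cutoff supported within $\epsilon$ of $S_2$. The difference has zero boundary values and a source supported near $S_2$. We apply (\ref{agmon}) to it with $\chi=(1-\epsilon)\min_{w\in S_2}[d(o,w)+d(w,\cdot)]$. The boundary gradient estimate at $o$ then gives $p\le C_\epsilon e^{-\nu(\tau-C\epsilon)}$.

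For the lower bound we use that positive solutions of $D_\nu\psi=0$ satisfy
\begin{equation}\label{grad}
N\left|\nabla\ln\psi+\nu A\right|\le\nu\,[1+o(1)]
\end{equation}
on compact subsets of their domain as $\nu\to\infty$. Indeed, take a sequence of solutions, magnify lengths by $\nu$ around any sequence of points, and normalize $\psi$ to one at these points. By Harnack's inequality a subsequence converges in $C^1$ to a positive solution of $(\nabla+A)^2\psi=N^{-2}\psi$ in $\mathbb R^3$, with constant $A$ and $N$. Every such solution is a positive superposition of the functions $\exp[(\hat e/N-A)\cdot w]$ with $|\hat e|=1$ \cite{Pinsky}. It thus obeys $N|\nabla\ln\psi+A|\le1$, which proves (\ref{grad}).

Choose a loop of duration less than $\tau+\epsilon$, and let $w_*$ be its last point on $S_2$. At a cost $C\epsilon$ we may assume that it leaves and reaches $o$, and leaves $w_*$, along normal segments of length $\epsilon$. We may also assume that it otherwise stays away from $S_1$ and the container. Along these segments, a Harnack chain of balls of radius of order $1/\nu$ loses at most a factor $e^{-C\epsilon\nu}$.

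At distance $1/\nu$ from $o$ we have $u\ge c\nu^2$, by (\ref{ubound}), (\ref{Ebound}) and the explicit form of $u_0$. Integrating (\ref{grad}) along the outward leg bounds $u$ from below near $w_*$. Since $v=u$ on the surface of $S_2$ and $v\ge0$, the maximum principle gives $v\ge c\,u(w_*)$ at distance $1/\nu$ from $w_*$. We integrate (\ref{grad}) for $v$ along the return leg and apply Hopf's lemma at $o$ on the scale $1/\nu$. The result is $p\ge e^{-\nu(\tau+C\epsilon)}$ for large $\nu$, and (\ref{rate}) follows.

In (\ref{P}) all terms have the same sign, and by (\ref{rate}) those with $l=\pm1$ determine the decay of the sum over $l\ne0$. Therefore, as $T_p\to\infty$,
\begin{equation}\label{exactHT}
\boxed{\;P=-\frac{T_p}2\,p(0)-\exp\left[-2\pi T_p\tau+o(T_p)\right],\qquad p(0)>0\;}
\end{equation}
The operator $D_0$ does not contain $A$. At fixed $N$ and $h$, the gravitomagnetic potential thus has no effect on the classical term. It does affect the rate $\tau$, through the Sagnac time $\oint A$.

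This provides another test of (\ref{UXYZ}). For flat $h$, $N=1$ and a weak uniform field $F_{za}$, the fastest loop consists of two circular arcs and $\tau=2L-F_{za}F_{za}L^3/12+\dots$. The resulting relative change in $e^{-\nu\tau}$ is exactly that given by $Z/(2I_2)\sim x/96$ at large $x$.

There is no term of order $T^4$, $T^3$ or $T^2$ in (\ref{exactHT}). The origin of the $T^4$ repulsion in \cite{BCCMT} can be located. The energy density found there contains a black-body subtraction $-\pi^2T_p^4/30$ and a double sum, and only the former was retained at high temperature. Replacing the sum over the mode number by an integral shows that the double sum behaves as $3\zeta(4)T_p^4/\pi^2=\pi^2T_p^4/30$. The two contributions cancel.

\section{Concluding Remarks}

We have obtained the thermal Casimir pressure of a massless scalar field on parallel Dirichlet plates in an arbitrary stationary spacetime, through second order in the separation and with an error uniform in the temperature. This goes two orders beyond the constant-metric treatments of \cite{Sorge,Zhang1,Zhang2,BCCMT}. It also extends the first-order result of \cite{Esposito} to finite temperature, curvature and rotation.

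At fixed proper separation and proper temperature, the leading pressure carries no information about the background. For a cavity on a circular geodesic, quintessence and massive gravitons first appear at relative order $\overline\alpha_iL^2/r^{3(1+\varpi_i)}$, with the coefficients given above. These corrections are far too small for laboratory detection. At this order the Weyl tensor contributes only when the field is heated.

At high temperature, and for plates of any shape and separation, the pressure is attractive and grows linearly with the temperature. The approach to this limit is governed by the shortest round-trip time of light between the plates.

Our results concern equilibrium states and Dirichlet conditions. The constant in (\ref{rem}) depends on the geometry, and we have not controlled it as the orbit becomes null. That limit, as well as the electromagnetic field, whose spin couples to the vorticity, requires a separate analysis.

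\end{document}
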